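\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\la}{\lambda}
\newcommand{\vep}{\varepsilon}
\newcommand{\limfdd}{\stackrel{\rm fdd}{\longrightarrow}}
\newcommand{\noi}{\noindent}

\begin{document}

\title{A short proof of the scaling transition for \\ negatively dependent linear random fields on $\Z^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\bf Abstract.} Surgailis (2020) found the scaling limits, over rectangles with sides of order $\la$ and $\la^\gamma$, of linear random fields on $\Z^2$ whose coefficients have anisotropic power decay and zero sum. We give a short, self-contained proof of this result under the original assumptions. It rests on an elementary inequality: for any summable coefficients with zero sum, the covariance of two rectangular sums equals a horizontal term plus a vertical term, both one-dimensional, up to a product of two truncated first moments. The scaling transition is the point where the two terms have the same order, and an edge effect occurs when a one-dimensional variance stays bounded. The argument also settles the critical and boundary cases left open in that paper.
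\end{quote}

\section{Introduction}

A stationary random field (RF) $X$ on $\Z^2$ is called {\it negatively dependent} (ND) when its covariances are absolutely summable and add up to zero. The variance of the sum of such a field over a large square is of smaller order than the area of the square. The sum may even be governed by what happens near the boundary, a phenomenon known as the {\it edge effect} \cite{lah2016}. For $\gamma>0$ consider the rectangular sums
\begin{equation}\label{S}
S(n,m):=\sum_{t=1}^n\sum_{s=1}^m X(t,s),\qquad
S_{\la,\gamma}(x,y):=S(\lfloor \la x\rfloor,\lfloor \la^\gamma y\rfloor),\quad (x,y)\in\R^2_+ .
\end{equation}
One speaks of a {\it scaling transition} at $\gamma_0$ if, for suitable normalizations $A_{\la,\gamma}$ and as $\la\to\infty$,
\begin{equation}\label{trans}
A_{\la,\gamma}^{-1}S_{\la,\gamma}\ \limfdd\
\begin{cases} V_+,&\gamma>\gamma_0,\\ V_0,&\gamma=\gamma_0,\\ V_-,&\gamma<\gamma_0,\end{cases}
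\end{equation}
where $V_+$ and $V_-$ are free of $\gamma$ and not proportional in law. The notion is due to Puplinskait\.e and Surgailis \cite{ps2015,ps2016}. Linear RFs with long-range dependence were treated in \cite{pils2017}.

This note concerns the ND model of Surgailis \cite{sur2020},
\begin{equation}\label{X}
X(t,s)=\sum_{(u,v)\in\Z^2}a(t-u,s-v)\,\vep(u,v),\qquad (t,s)\in\Z^2 .
\end{equation}
Here the $\vep(u,v)$ are i.i.d.\ with mean $0$ and variance $1$. With $r(t,s):=(t^2+|s|^{2q_2/q_1})^{1/2}$, the coefficients satisfy
\begin{equation}\label{a}
a(t,s)=r(t,s)^{-q_1}\big(L_0(t/r(t,s))+o(1)\big),\qquad |t|+|s|\to\infty,
\end{equation}
where $L_0$ is bounded and piecewise continuous on $[-1,1]$, $q_1,q_2>0$, and
\begin{equation}\label{zero}
Q:=\frac1{q_1}+\frac1{q_2}<1,\qquad \sum_{(t,s)\in\Z^2}a(t,s)=0 .
\end{equation}
The main result of \cite{sur2020} consists of three theorems, which give the limits in \eqref{trans} according to the signs of
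\begin{equation}\label{H}
H_i:=\tfrac12-q_i(1-Q)<\tfrac12,\qquad i=1,2 .
\end{equation}
They are summarized in Table~1. In it, $B_{H,H'}$ is the fractional Brownian sheet, that is, the centered Gaussian RF on $\R^2_+$ with covariance $R_H(x,x')R_{H'}(y,y')$, where
\[
R_H(x,x'):=\tfrac12\big(x^{2H}+x'^{\,2H}-|x-x'|^{2H}\big).
\]
We allow $H=0$ with the convention $0^0:=0$, so that $R_0(x,x)=1$ and $R_0(x,x')=1/2$ for $x\ne x'$.

\begin{table}[htbp]
\centering\small
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
Region & Signs & $\gamma_0$ & $V_+$ & $V_-$ & $H(\gamma)$\\ \hline
$R^-_{22}$ & $H_1,H_2>0$ & $q_1/q_2$ & $\sigma_1B_{H_1,1/2}$ & $\sigma_2B_{1/2,H_2}$ & $(H_1+\frac\gamma2)\vee(\frac12+\gamma H_2)$\\ \hline
$R_{23}$ & $H_1>0>H_2$ & $2q_1(1-Q)$ & $\sigma_1B_{H_1,1/2}$ & $\sigma_{\rm edge,1}B_{1/2,0}$ & $(H_1+\frac\gamma2)\vee\frac12$\\ \hline
$R_{32}$ & $H_2>0>H_1$ & $\frac{1}{2q_2(1-Q)}$ & $\sigma_{\rm edge,2}B_{0,1/2}$ & $\sigma_2B_{1/2,H_2}$ & $\frac\gamma2\vee(\frac12+\gamma H_2)$\\ \hline
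$R_{33}$ & $H_1,H_2<0$ & $1$ & $\sigma_{\rm edge,2}B_{0,1/2}$ & $\sigma_{\rm edge,1}B_{1/2,0}$ & $\frac\gamma2\vee\frac12$\\ \hline
\end{tabular}
\caption{The four ND regions of \cite{sur2020}. The normalization is $\la^{H(\gamma)}$; the constants are defined in Sec.~2.}
\end{table}

The proof in \cite{sur2020} divides the innovations among nine parts of the lattice and controls their contributions through sixteen integral estimates and a case analysis. The edge effects need a further decomposition and truncation. We do not divide the lattice. Instead we expand the indicator of a shifted rectangle in its horizontal and vertical differences. This gives at once a non-asymptotic inequality (Lemma~\ref{L1}) which reduces the problem to dimension one, in all four regions together. The only exception is the point $\gamma=\gamma_0$ in $R^-_{22}$. That point and the one-dimensional fractional asymptotics both follow from a single use of dominated convergence (Lemma~\ref{L2}).

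The closest later work is the spectral approach of Surgailis \cite{sur2023}, which was proposed as a simpler alternative to the method of \cite{sur2020}. Its Theorem~2 gives limits of the same form, including the independent sum at $\gamma_0$ that appears below, and allows boundary values of its parameters. However, it {\it assumes} that near the origin the spectral density is asymptotic to $|x_1|^{\upsilon_1}+|x_2|^{\upsilon_2}$ times a strictly positive angular function. This does not follow from \eqref{a}--\eqref{zero}. For instance, $X(t,s)=\vep(t,s)-\vep(t-1,s-1)$ belongs to $R_{33}$ (take $L_0=0$ and $q_1,q_2$ large) and has nondegenerate limits, but its spectral density vanishes on a line through the origin. Our proof works directly from \eqref{a} and needs no Fourier analysis.

Several of our ingredients are known. The reduction to covariances is standard; see \cite{mal2011} and \cite[Proposition~1]{sur2023}. The three-term identity \eqref{three} is the algebra behind the Beveridge--Nelson decomposition of linear RFs \cite{mar2001,pau2010}. Kernels in the subtracted form \eqref{h} are familiar from Marchaud's fractional derivative, and occur for isotropic ND fields in \cite{pils2024}. The one-dimensional fractional limits go back to Davydov \cite{dav1970}. Damarackas and Paulauskas \cite{dam2019} explained the scaling transition as a competition of two one-dimensional terms when the coefficients are supported by the coordinate axes. Our contribution is Lemma~\ref{L1}, which shows that this mechanism also governs the model \eqref{X}--\eqref{zero}, and the resulting proof.

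Sec.~2 states the results, Sec.~3 proves them, and Sec.~4 comments on the assumptions.

\smallskip

{\it Notation.} $C$ is a finite constant whose value may change from line to line, $\R_+:=(0,\infty)$, and $\limfdd$ is convergence of finite-dimensional distributions. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $L^2(\R)$ or $L^2(\R^2)$, and $(f\otimes g)(u,v):=f(u)g(v)$.

\section{Main results}

Let $I_x$ be the indicator function of $(0,x]$. For $(t,s)\in\R^2$ let $F_{x,y}(t,s)\in L^2(\R^2)$ be the change in the indicator of a rectangle under a shift:
\[
F_{x,y}(t,s):=I_x(\cdot+t)\otimes I_y(\cdot+s)-I_x\otimes I_y .
\]
Put $a_\infty(t,s):=r(t,s)^{-q_1}L_0(t/r(t,s))$ and $P_0(t,s):=(t,s)$, $P_1(t,s):=(t,0)$, $P_2(t,s):=(0,s)$. Define three functions of $(u,v)\in\R^2$ by
\begin{equation}\label{h}
h_j(x,y):=\int_{\R^2}a_\infty(z)\,F_{x,y}(P_jz)\,\dd z,\qquad j=0,1,2 .
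\end{equation}
Evaluating \eqref{h} separately for $(u,v)$ inside and outside $(0,x]\times(0,y]$ shows that these are the kernels $h_0,h_1,h_2$ of \cite{sur2020}. We also need the tail sums
\[
T_1(k):=\sum_{t>k}\sum_{s\in\Z}a(t,s),\qquad T_2(k):=\sum_{s>k}\sum_{t\in\Z}a(t,s),\qquad k\in\Z,
\]
and the constants $\kappa_i\ge0$, $i=1,2$, given by
\begin{equation}\label{kappa}
\kappa_i^2:=\begin{cases}\|h_i(1,1)\|^2,&H_i>0,\\[2pt] 2\sum_{k\in\Z}T_i(k)^2,&H_i<0.\end{cases}
\end{equation}
In the notation of \cite{sur2020} and Table~1, $\kappa_i=\sigma_i$ if $H_i>0$ and, by the zero-sum condition, $\kappa_i=\sigma_{{\rm edge},3-i}$ if $H_i<0$. Finally, with $H_i^+:=H_i\vee0$, set
\begin{gather}
\gamma_0:=\frac{1-2H_1^+}{1-2H_2^+},\qquad A_+:=\la^{H_1^++\gamma/2},\qquad A_-:=\la^{1/2+\gamma H_2^+},\label{A}\\
V_+:=\kappa_1B_{H_1^+,1/2},\qquad V_-:=\kappa_2B_{1/2,H_2^+},\label{V}
\end{gather}
where the two sheets are independent.

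\begin{thm}\label{main}
Let $X$ satisfy \eqref{X}--\eqref{zero}, with $H_1\ne0$ and $H_2\neq0$. Then $\kappa_1,\kappa_2$ are finite, and \eqref{trans} holds for every $\gamma>0$ with $A_{\la,\gamma}=A_+\vee A_-$, with $\gamma_0$ and $V_\pm$ as in \eqref{A}--\eqref{V}, and with
\[
V_0(x,y)=\begin{cases}\int_{\R^2}h_0(x,y)\,\dd W,&H_1\wedge H_2>0,\\[2pt] V_+(x,y)+V_-(x,y),&H_1\wedge H_2<0.\end{cases}
\]
Here $W$ is standard Gaussian white noise on $\R^2$, and $h_0(x,y)\in L^2(\R^2)$ when $H_1\wedge H_2>0$.
\end{thm}

\begin{remark}
The regions in \cite{sur2020} are defined by comparing $Q_{{\rm edge},i}:=Q+1/(2q_i)$ with $1$. Since $H_i=q_i(Q_{{\rm edge},i}-1)$, they are the four sign patterns of Table~1. Thus Theorem~\ref{main} contains all three theorems of \cite[Sec.~2]{sur2020}, with the same normalizations and constants. As there, the constants are allowed to vanish.
\end{remark}

\begin{remark}
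Theorem~\ref{main} also covers $\gamma=\gamma_0$ in $R_{23}$ and $R_{32}$. For this case \cite[Remark~2.4]{sur2020} conjectured a pure edge limit, possibly with a logarithmic normalization. In fact no logarithm appears and both sheets survive, just as in the spectral model of \cite{sur2023}.
\end{remark}

The lines $H_i=0$ are excluded in \cite{sur2020}. They require only one more one-dimensional estimate, so we include them as a complement. Let $\tau_{1,\pm}$ and $\tau_{2,\pm}$ be the integrals of $a_\infty(t,s)$ over the half-planes $\{\pm t>1\}$ and $\{\pm s>1\}$, respectively.

\begin{thm}\label{bdry}
Let $X$ satisfy \eqref{X}--\eqref{zero}, with $H_1H_2=0$. If $H_i=0$, put $\kappa_i^2:=2(\tau_{i,+}^2+\tau_{i,-}^2)$. Multiply $A_+$ by $(\log\la)^{1/2}$ if $H_1=0$, and $A_-$ by $(\log\la^\gamma)^{1/2}$ if $H_2=0$. Then \eqref{trans} holds with $A_{\la,\gamma}=A_+\vee A_-$ and with $\gamma_0$, $V_\pm$ as in \eqref{A}--\eqref{V}. The limit $V_0$ is $V_+$ if $H_1=0\ne H_2$, is $V_-$ if $H_2=0\neq H_1$, and is $V_++V_-$ if $H_1=H_2=0$.
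\end{thm}

\section{Proofs of Theorems \ref{main} and \ref{bdry}}

\subsection{Outline of the proof and preliminaries}\label{prelim}

We first check that only covariances matter. We then show that the covariance of $S_{\la,\gamma}$ is the sum of a term of order $A_+^2$, a term of order $A_-^2$, and an error $O(A_+A_-)$. The error turns out to be negligible unless $\gamma=\gamma_0$ and $H_1,H_2>0$. That case is a convergence of Riemann sums.

\medskip

\noi{\it The coefficients.} Put $\beta:=q_1/q_2$, and note that
\begin{equation}\label{expo}
H_1=\tfrac32+\beta-q_1,\qquad \tfrac12-H_1=\beta(\tfrac12-H_2).
\end{equation}
Let $[t]:=\lfloor t+\frac12\rfloor$ be the integer nearest to $t$, so that $|t|-\frac12\le|[t]|\le2|t|$. For $z=(t,s)\in\R^2\setminus\{0\}$ set
\[
\rho(z):=\frac1{|t|^{q_1}+|s|^{q_2}},\qquad
z_\la:=\Big(\frac{[\la t]}{\la},\frac{[\la^\beta s]}{\la^\beta}\Big),\qquad
a_\la(z):=\la^{q_1}a([\la t],[\la^\beta s]).
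\]
By \eqref{a}, $|a(t,s)|\le C(1+|t|^{q_1}+|s|^{q_2})^{-1}$ on $\Z^2$, and $a_\la(z)=a_\infty(z_\la)+o(1)$ for each fixed $z\neq0$. Since $a_\infty$ is continuous off finitely many curves, it follows that
\begin{equation}\label{dom}
|a_\la|\le C\rho\quad(\la\ge1),\qquad a_\la\to a_\infty\ \text{ a.e.}\quad(\la\to\infty).
\end{equation}
As $q_1,q_2>1$, a change of variables gives
\begin{equation}\label{rho}
\int_\R\rho(t,s)\,\dd s=C|t|^{H_1-3/2},\qquad \int_\R\rho(t,s)\,\dd t=C|s|^{H_2-3/2}.
\end{equation}
Taking $\la=1$ in \eqref{dom}, we get
\begin{equation}\label{marg}
\sum_{s\in\Z}|a(t,s)|\le C|t|^{H_1-3/2}\quad(t\neq0),\qquad \sum_{t\in\Z}|a(t,s)|\le C|s|^{H_2-3/2}\quad(s\ne0).
\end{equation}
In particular $\sum|a(t,s)|<\infty$. Here and below, sums without a stated range are over $(t,s)\in\Z^2$.

\medskip

\noi{\it Reduction to covariances.} For integers $n,m\ge1$ let
\begin{equation}\label{G}
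G_{n,m}:=\sum a(t,s)F_{n,m}(t,s),
\end{equation}
a series that converges absolutely in $L^2(\R^2)$. By the zero-sum condition, $G_{n,m}(u,v)=\sum a(t,s)I_n(u+t)I_m(v+s)$. For $(u,v)\in\Z^2$ this is the coefficient of $\vep(u,v)$ in $S(n,m)$, and $G_{n,m}$ is constant on the cell $(u-1,u]\times(v-1,v]$. Hence
\begin{equation}\label{cov}
\E\, S(n,m)S(n',m')=\langle G_{n,m},G_{n',m'}\rangle,\qquad |G_{n,m}|\le\sum|a(t,s)| .
\end{equation}
A fixed linear combination of values of $A_{\la,\gamma}^{-1}S_{\la,\gamma}$ therefore has the form $\sum_{u,v}c_\la(u,v)\vep(u,v)$ with $\sup|c_\la|\le C/A_{\la,\gamma}\to0$. The characteristic function of $\vep(0,0)$ equals $\exp\{-\frac12\theta^2(1+o(1))\}$ as $\theta\to0$. So the characteristic function of the linear combination, at any fixed $\theta$, is
\[
\exp\Big\{-\tfrac12\theta^2(1+o(1))\sum_{u,v}c_\la(u,v)^2\Big\},\qquad\la\to\infty .
\]
By the Cram\'er--Wold device, \eqref{trans} follows once the covariances of $A_{\la,\gamma}^{-1}S_{\la,\gamma}$ are shown to converge to those of the asserted Gaussian limit.

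\subsection{Two auxiliary lemmas}

Write $D_tI_x:=I_x(\cdot+t)-I_x$. This function takes the values $0,\pm1$, and
\begin{gather}
\int_\R|D_tI_x(u)|\,\dd u=\|D_tI_x\|^2=2(|t|\wedge x),\label{D}\\
F_{x,y}(t,s)=D_tI_x\otimes I_y+I_x\otimes D_sI_y+D_tI_x\otimes D_sI_y .\label{three}
\end{gather}
The one-dimensional analogues of \eqref{G}, and the truncated first moments of $|a|$, are
\begin{align*}
g_{1,n}&:=\sum a(t,s)D_tI_n,& p_1(n)&:=\sum|a(t,s)|\,(|t|\wedge n),\\
g_{2,m}&:=\sum a(t,s)D_sI_m,& p_2(m)&:=\sum|a(t,s)|\,(|s|\wedge m).
\end{align*}

\begin{lem}\label{L1}
For any absolutely summable coefficients with zero sum, and any positive integers $n,n'\le N$ and $m,m'\le M$,
\[
\Big|\E\, S(n,m)S(n',m')-(m\wedge m')\langle g_{1,n},g_{1,n'}\rangle-(n\wedge n')\langle g_{2,m},g_{2,m'}\rangle\Big|\le28\,p_1(N)\,p_2(M).
\]
\end{lem}

\begin{proof}
By \eqref{G} and \eqref{cov}, the covariance equals
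\[
\sum_{t,s}\sum_{t',s'}a(t,s)a(t',s')\,\langle F_{n,m}(t,s),F_{n',m'}(t',s')\rangle .
\]
Expand both factors by \eqref{three}. This gives nine terms of the form $\langle f\otimes g,f'\otimes g'\rangle=\langle f,f'\rangle\langle g,g'\rangle$. Pairing the first summand of \eqref{three} with the first, and the second with the second, produces the two terms in the statement.

In each of the other seven terms, one factor contains a horizontal difference and the {\it other} factor contains a vertical difference. That is, $(f,g')=(D_tI_n,D_{s'}I_{m'})$ or $(f',g)=(D_{t'}I_{n'},D_sI_m)$. All of $f,f',g,g'$ are bounded by $1$ in absolute value. So by \eqref{D} such a term is bounded in absolute value by
\[
4(|t|\wedge N)(|s'|\wedge M)\qquad\text{or}\qquad4(|t'|\wedge N)(|s|\wedge M).
\]
Summed against $|a(t,s)|\,|a(t',s')|$, either bound factorizes and gives $4p_1(N)p_2(M)$.
\end{proof}

\begin{lem}\label{L2}
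Put $H_0:=H_1\wedge H_2$. Let $j\in\{0,1,2\}$ be such that $H_j>0$, and let $(x_\la,y_\la)\to(x,y)\in\R_+^2$. Then $h_j(x,y)\in L^2(\R^2)$ and, as $\la\to\infty$,
\begin{equation}\label{riem}
\la^{1/2-H_1}\sum a(t,s)\,F_{x_\la,y_\la}\big(P_j(t/\la,s/\la^\beta)\big)\ \longrightarrow\ h_j(x,y)\quad\text{in }L^2(\R^2).
\end{equation}
\end{lem}

\begin{proof}
By \eqref{expo}, the left-hand side equals $\int_{\R^2}a_\la(z)F_{x_\la,y_\la}(P_jz_\la)\,\dd z$. The map $(x,y,z)\mapsto F_{x,y}(z)\in L^2(\R^2)$ is continuous. Hence, by \eqref{dom}, for a.e.\ $z$ the integrand converges in $L^2(\R^2)$ to the integrand of \eqref{h}.

For $z=(t,s)$ put $\phi_1(z):=(|t|\wedge1)^{1/2}$, $\phi_2(z):=(|s|\wedge1)^{1/2}$ and $\phi_0:=\phi_1+\phi_2$. By \eqref{dom}, \eqref{D}, \eqref{three} and $|[t]|\le2|t|$, the norms of both integrands are at most $C\rho(z)\phi_j(z)$ for all large $\la$. This bound is integrable, because \eqref{rho} gives
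\[
\int_{\R^2}\rho(z)\phi_i(z)\,\dd z=C\int_0^\infty t^{H_i-3/2}(t\wedge1)^{1/2}\,\dd t<\infty\qquad\text{if }0<H_i<\tfrac12,\quad i=1,2 .
\]
Both assertions now follow from Minkowski's integral inequality and dominated convergence.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\noi{\it Step 1: dimension one.} Let $i\in\{1,2\}$. By the zero-sum condition, $g_{i,n}(u)=T_i(-u)-T_i(n-u)$ for $u\in\Z$. Hence $g_{i,n}-g_{i,n'}$ is a translate of $g_{i,n-n'}$ for $n\ge n'$, and
\begin{equation}\label{polar}
\langle g_{i,n},g_{i,n'}\rangle=\tfrac12\big(w_i(n)+w_i(n')-w_i(|n-n'|)\big),
\end{equation}
where
\[
w_i(n):=\|g_{i,n}\|^2=\sum_{k\in\Z}\big(T_i(k)-T_i(k+n)\big)^2,\qquad w_i(0)=0 .
\]
We claim that
\begin{equation}\label{w}
n^{-2H_i^+}w_i(n)\to\kappa_i^2<\infty,\qquad n\to\infty .
\end{equation}

Suppose $H_i<0$. By \eqref{marg}, together with the zero-sum condition when $k<0$,
\begin{equation}\label{T}
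|T_i(k)|\le C(1+|k|)^{H_i-1/2}.
\end{equation}
So $T_i\in\ell^2(\Z)$. Approximating $T_i$ by finitely supported sequences shows that $\sum_kT_i(k)T_i(k+n)\to0$. Therefore $w_i(n)\to2\sum_kT_i(k)^2$, which is \eqref{w}.

Suppose $H_i>0$. Apply Lemma~\ref{L2} with $j=i$ and $x_\la=y_\la=1$, along $\la=n$ if $i=1$ and along $\la^\beta=n$ if $i=2$. By \eqref{expo}, the left-hand side of \eqref{riem} is $n^{1/2-H_1}g_{1,n}(n\,\cdot)\otimes I_1$ or $n^{1/2-H_2}I_1\otimes g_{2,n}(n\,\cdot)$, respectively. Its squared norm is $n^{-2H_i}w_i(n)$, and \eqref{w} follows again.

Combining \eqref{polar} and \eqref{w}, we obtain for all $x,x'>0$
\begin{equation}\label{oned}
\mu^{-2H_i^+}\big\langle g_{i,\lfloor\mu x\rfloor},g_{i,\lfloor\mu x'\rfloor}\big\rangle\to\kappa_i^2R_{H_i^+}(x,x'),\qquad\mu\to\infty .
\end{equation}

\medskip

\noi{\it Step 2: $\gamma\ne\gamma_0$ or $H_1\wedge H_2<0$.} Fix $(x,y),(x',y')\in\R^2_+$. Lemma~\ref{L1}, together with \eqref{oned} for $\mu=\la$ and $\mu=\la^\gamma$, gives
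\begin{equation}\label{expand}
\begin{split}
\E\, S_{\la,\gamma}(x,y)S_{\la,\gamma}(x',y')={}&A_+^2\big(\E\, V_+(x,y)V_+(x',y')+o(1)\big)\\
&+A_-^2\big(\E\, V_-(x,y)V_-(x',y')+o(1)\big)+\delta_\la ,
\end{split}
\end{equation}
where $|\delta_\la|\le28\,p_1(N)p_2(M)$, $N:=\lfloor\la(x\vee x')\rfloor$ and $M:=\lfloor\la^\gamma(y\vee y')\rfloor$. By \eqref{marg},
\[
p_i(n)\le C\sum_{k=1}^nk^{H_i-1/2}+Cn\sum_{k>n}k^{H_i-3/2}=
\begin{cases}O(n^{1/2+H_i}),&H_i\ge0,\\ o(n^{1/2}),&H_i<0.\end{cases}
\]
Since $\la^{1/2+H_1^+}\la^{\gamma(1/2+H_2^+)}=A_+A_-$, we conclude that
\begin{equation}\label{delta}
\delta_\la=O(A_+A_-)\ \text{ always},\qquad \delta_\la=o(A_+A_-)\ \text{ if }H_1\wedge H_2<0 .
\end{equation}
Now divide \eqref{expand} by $(A_+\vee A_-)^2$. If $\gamma>\gamma_0$, then $A_-=o(A_+)$ and the limit is the covariance of $V_+$. If $\gamma<\gamma_0$, then $A_+=o(A_-)$ and the limit is the covariance of $V_-$. If $\gamma=\gamma_0$ and $H_1\wedge H_2<0$, then $A_+=A_-$ and the limit is the sum of the two covariances, which is the covariance of $V_++V_-$.

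\medskip

\noi{\it Step 3: $\gamma=\gamma_0$ and $H_1\wedge H_2>0$.} Here $\gamma=\beta$ and $A_{\la,\gamma}^2=\la^{2H_1+\beta}$. Let $n=\lfloor\la x\rfloor$ and $m=\lfloor\la^\beta y\rfloor$, and define $n',m'$ likewise from $(x',y')$. Lemma~\ref{L2} with $j=0$, $x_\la=n/\la$ and $y_\la=m/\la^\beta$ says that $\la^{1/2-H_1}G_{n,m}(\la\,\cdot,\la^\beta\,\cdot)\to h_0(x,y)$ in $L^2(\R^2)$. Taking inner products,
\[
\la^{-2H_1-\beta}\langle G_{n,m},G_{n',m'}\rangle\to\langle h_0(x,y),h_0(x',y')\rangle=\E\, V_0(x,y)V_0(x',y').
\]
In view of \eqref{cov}, the covariances converge in this case too. By Sec.~\ref{prelim}, Theorem~\ref{main} is proved. \hfill$\Box$

\subsection{Proof of Theorem \ref{bdry}}

We show that if $H_i=0$, then \eqref{w} is replaced by
\begin{equation}\label{wlog}
w_i(n)/\log n\to\kappa_i^2 .
\end{equation}
Let $i=1$; for $i=2$ exchange the coordinates and take $\la^\beta=k$ in place of $\la=k$ below. By \eqref{rho}, $\rho$ is integrable over $\{|t|\ge1/2\}$. So \eqref{dom} with $\la=k\to\infty$ gives
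\[
k^{1/2}T_1(k)=\int_{\R^2}a_k(t,s)\one([kt]>k)\,\dd t\,\dd s\to\tau_{1,+}.
\]
In the same way, using the zero-sum condition, $k^{1/2}T_1(-k)\to-\tau_{1,-}$.

Write $T_1=T'+T''$, where $T'(k):=T_1(k)\one(|k|<n/2)$. The sequences $T'$ and $T'(\cdot+n)$ have disjoint supports, so
\[
\sum_{k\in\Z}\big(T'(k)-T'(k+n)\big)^2=2\sum_{|k|<n/2}T_1(k)^2=(\kappa_1^2+o(1))\log n .
\]
The bound \eqref{T} does not depend on the sign of $H_1$, and gives $|T''(k)-T''(k+n)|\le Cn^{-1/2}$ for all $k$. For $|k|>2n$ the same difference is at most $Cn|k|^{-3/2}$, by \eqref{marg}. Thus $\sum_k(T''(k)-T''(k+n))^2\le C$, and the triangle inequality in $\ell^2(\Z)$ yields \eqref{wlog}.

By \eqref{polar} and \eqref{wlog}, when $H_i=0$ relation \eqref{oned} holds with $(\log\mu)^{-1}$ in place of $\mu^{-2H_i^+}$. Hence \eqref{expand} holds with the modified $A_\pm$. The first bound in \eqref{delta} still holds with the unmodified $A_\pm$, so $\delta_\la=o(A_+A_-)$ for the modified ones. It remains to divide by $(A_+\vee A_-)^2$. For $\gamma\ne\gamma_0$ the logarithms do not affect which of $A_\pm$ dominates. For $\gamma=\gamma_0$ the one carrying a logarithm dominates, unless $H_1=H_2=0$, in which case $\gamma_0=1$ and $A_+=A_-$. \hfill$\Box$

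\section{Concluding remarks}

Except at $\gamma=\gamma_0$ in $R^-_{22}$, the scaling limits depend on the coefficients only through their row and column sums. The edge effects arise exactly in the case of Step~1 where the tail sequence $T_i$ is square summable, so that the variance $w_i(n)$ has a finite limit. The discontinuous covariance $R_0$ then comes directly from the polarization identity \eqref{polar}.

Assumption \eqref{a} entered the proof only through \eqref{dom}. The theorems therefore hold for all coefficients satisfying \eqref{zero} and \eqref{dom}; for example, $a_\infty(t,s)$ need not be even in $s$. In $R_{33}$ only the upper bound in \eqref{dom} is used. Independence of the innovations was needed only to pass from covariances to distributions, so the covariance asymptotics remain valid for uncorrelated innovations.

\end{document}
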